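\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\BEff}{\overline{\operatorname{Eff}}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}

\title[Extremal divisors from plane cubics]{Extremal effective divisors in $\BM_{1,n}$ from plane cubics through four points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Chen and Patel proved that for $n\geq 6$ the moduli space of stable $n$-pointed genus one curves carries extremal effective divisors other than those of Chen and Coskun. We give a short proof that uses a hyperplane in the space of plane cubics through four points and computes no divisor class. The proof also covers $n=5$ and yields infinitely many such divisors.
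\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Write $\BM_{1,n}$ for the moduli space of stable $n$-pointed curves of genus one over $\bbC$, and $\BEff(\BM_{1,n})$ for its pseudoeffective cone of divisors. A nonzero vector ${\bf a}\in\bbZ^n$ with $\sum a_i=0$ determines a divisor $D_{\bf a}$, the closure of the locus of $(E;p_1,\ldots,p_n)\in\MM_{1,n}$ on which $\sum a_ip_i\sim 0$. Chen and Coskun \cite[Theorem 1.1]{CC} showed that $D_{\bf a}$ is extremal when $n\geq 3$ and ${\bf a}$ is primitive, and deduced that the cone has infinitely many extremal rays.

Is every extremal effective divisor proportional to a boundary divisor or to some $D_{\bf a}$? Chen and Patel \cite[Theorem 1.1]{CP} proved that this fails for all $n\geq 6$. They glue the marked points in pairs and pull back divisors from moduli spaces of higher genus. To reach $n=6$ they use the class of the Gieseker--Petri divisor in $\BM_4$, together with a test family whose invariants come from a Chern class computation on a blown-up $\bbP^1$-bundle over $\bbP^1\times\bbP^1$. We give an elementary proof of a stronger statement.

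\begin{theorem}
\label{thm:main}
Let $n\geq 5$. Then $\BM_{1,n}$ contains infinitely many rigid prime divisors spanning distinct extremal rays of $\BEff(\BM_{1,n})$, none of which is the ray of a boundary divisor or of any $D_{\bf a}$.
\end{theorem}

One such divisor is produced in Theorem~\ref{thm:extremal}, which already recovers the result of Chen and Patel. Proposition~\ref{prop:infinite} supplies the others. We make no claim for $n\leq 4$.

Here is the idea. The plane cubics through four fixed points form a $\bbP^5$ birational to $\BM_{1,5}$. We place the markings so that the loci $p_1=p_2=p_3$ and $p_2=p_3=p_4$ become two linear spaces $\bbP^3$ inside one hyperplane $H$. Both loci are blown up in $\BM_{1,5}$. A line in $H$ meets each of them, so it should have degree $1-1-1=-1$ on the strict transform $D$ of $H$. B\'ezout's theorem turns this count into a proof that $D$ is extremal. The same two loci distinguish $D$ from the $D_{\bf a}$: a linear relation valid on both can involve only $p_2$ and $p_3$.

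Several ingredients come from earlier work. The use of concurrent lines to force a collision of marked points on a cubic is taken from \cite[Section 3]{CP}, where it gives a divisor in $\BM_{1,8}$. Changing the markings by the group law is an idea of \cite[Section 4.1]{CC}. Lekili and Polishchuk \cite{LP} showed that $\bbP^5$ is one of Smyth's compactifications \cite{Smyth} of $\MM_{1,5}$; we need only an open part of such a model and construct it directly. Lemmas~\ref{lem:criterion} and~\ref{lem:pullback} are variants of \cite[Lemma 4.1]{CC} and of a step in the proof of \cite[Theorem 3.3]{CP}, and we prove them in full.

Section~\ref{sec:prelim} collects general facts on extremality and on colliding points. Section~\ref{sec:cubics} sets up the space of cubics. Section~\ref{sec:hyperplane} proves that $D$ and its pullbacks are extremal, and Section~\ref{sec:translate} produces infinitely many divisors from $D$.

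\section{Preliminaries on divisors and colliding points}
\label{sec:prelim}

We take divisors on the coarse space $\BM_{1,n}$. It is a normal $\bbQ$-factorial projective variety. Since $H^1(\BM_{1,n},\bbQ)=0$ by \cite{AC}, numerical and $\bbQ$-linear equivalence agree on it. As usual, $\Delta_{0;S}$ is the boundary divisor of curves with a rational tail marked by $S$. A prime divisor is \emph{rigid} if every effective divisor on its ray is a multiple of it.

A \emph{test function} for a prime divisor $D\subset\BM_{1,n}$ is an additive function $\beta$ from Weil divisors to $\bbZ$ that vanishes on principal divisors and satisfies
$$\beta(D)<0,\qquad \beta(G)\geq 0\ \text{ for every prime divisor } G\neq D.$$
Such a $\beta$ induces a linear function on real numerical classes.

\begin{lemma}
\label{lem:criterion}
A prime divisor $D$ that has a test function is rigid and spans an extremal ray of $\BEff(\BM_{1,n})$.
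\end{lemma}

\begin{proof}
Let $K$ be the closed cone generated by the prime divisors other than $D$, so that $\beta\geq 0$ on $K$. Recall that the degree with respect to an ample class is positive on every nonzero pseudoeffective class. An effective class has the form $cD+R$ with $c\geq 0$ and $R\in K$, and $c$ is bounded in terms of the degree. Passing to limits, every pseudoeffective class has this form.

Suppose that $D\equiv(c_1D+R_1)+(c_2D+R_2)$ with $R_i\in K$. Then
$$(1-c_1-c_2)D\equiv R_1+R_2.$$
Applying $\beta$ gives $1-c_1-c_2\leq 0$, and taking degrees then gives $R_1\equiv R_2\equiv 0$. So $D$ is extremal. Likewise, if $cD\equiv c'D+R$ with $R$ an effective divisor not containing $D$, then $c\leq c'$ and $R=0$. So $D$ is rigid.
\end{proof}

For $n\geq 5$, let $f:\BM_{1,n}\to\BM_{1,5}$ forget $p_6,\ldots,p_n$.

\begin{lemma}
\label{lem:pullback}
Let $D\subset\BM_{1,5}$ be a prime divisor that meets $\MM_{1,5}$ and has a test function $\beta$. Then $f^{-1}(D)$ is a prime divisor that has a test function.
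\end{lemma}

\begin{proof}
The fibers of $f$ have dimension $n-5$, and those over $\MM_{1,5}$ are irreducible. Hence the divisor $f^{-1}(D)$ is irreducible. Choose a very ample class $A$ on $\BM_{1,n}$ and put
$$\beta'(G)=\beta\big(f_*(G\cdot A^{n-5})\big).$$
This is additive and vanishes on principal divisors. For prime $G$, represent $G\cdot A^{n-5}$ by the intersection of $G$ with $n-5$ general members of $|A|$. If $G=f^{-1}(D)$, this cycle pushes forward to a positive multiple of $D$, so $\beta'(G)<0$. Otherwise it meets $f^{-1}(D)$ in dimension at most three. Its pushforward is then an effective divisor not containing $D$, so $\beta'(G)\geq 0$.
\end{proof}

Let $\NN$ be the moduli stack of $(C;p_1,\ldots,p_5)$, where $C$ is an integral curve of arithmetic genus one with at worst a node, and the $p_i$ are smooth points that may coincide. It is the fourth fiber power of the smooth locus of the universal curve over $\BM_{1,1}$, so it is smooth and irreducible of dimension five. For $|S|=3$, the locus $N_S\subset\NN$ where the points indexed by $S$ coincide is smooth and irreducible of codimension two.

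We use the following standard description of stable curves near a collision of marked points; see \cite{FM} and \cite[Section 4]{Hassett}.
\begin{enumerate}
\item[(A)] The complement of the ten loci $N_S$ in $\NN$ is an open substack of the moduli stack of stable curves.
\item[(B)] Over a neighborhood of a general point of $N_S$, the moduli stack of stable curves is the blowup of $\NN$ along $N_S$, with exceptional divisor $\Delta_{0;S}$.
\end{enumerate}
Indeed, two colliding points move onto a rational tail, which has no moduli. For three colliding points with local coordinates $t_1,t_2,t_3$, the modulus of the tail is the normal direction $[t_2-t_1:t_3-t_1]$ to $N_S$.

Finally, on a curve $C$ as above, a line bundle of degree one is $\OO_C(p)$ for a unique smooth point $p$, and a line bundle of degree three embeds $C$ as a plane cubic. Both statements hold in families.

\section{Marking the cubics through four points}
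\label{sec:cubics}

We use the same letter for a nonzero linear form on $\bbP^2$ and for the line it defines. Fix four lines $\ell_1,\ell_2,m_1,m_2$, no three concurrent, and set
$$q_{ij}=\ell_i\cap m_j,\qquad u=\ell_1\cap\ell_2.$$
No three of the $q_{ij}$ are collinear, so the cubics through them form a $\bbP^5$. Their equations can be written uniquely as
\begin{equation}
\label{eqn:cubic}
\ell_1\ell_2\,\ell+m_1m_2\,m=0,
\end{equation}
with $\ell$ and $m$ linear forms. The six coefficients of $\ell$ and $m$ are thus homogeneous coordinates on $\bbP^5$. Let $V\subset\bbP^5$ be the open set of cubics that are integral, at worst nodal, and smooth at the $q_{ij}$.

\begin{lemma}
\label{lem:codim}
The complement of $V$ in $\bbP^5$ has codimension at least two.
\end{lemma}

\begin{proof}
Plane cubics with four ordered points on them, no three collinear, form a variety isomorphic to $\PGL_3\times\bbP^5$, of dimension $13$. The non-integral and the cuspidal cubics depend on $7$ parameters, so they account for dimension at most $7+4=11$. Nodal cubics with one of the four points at the node account for dimension $8+3=11$.
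\end{proof}

Let $C\in V$, and let $h$ be the class of a line section. Since $C$ is integral, $\ell$ and $m$ are nonzero, and none of the lines $\ell_1,\ell_2,\ell$ equals one of $m_1,m_2,m$. Name the nine intersection points as follows:
$$
\begin{array}{c|ccc}
 & m_1 & m_2 & m\\ \hline
\ell_1 & q_{11} & q_{12} & p_1\\
\ell_2 & q_{21} & q_{22} & p_2\\
\ell & r_1 & r_2 & p_3
\end{array}
$$
By \eqref{eqn:cubic}, each row and each column is the divisor cut on $C$ by the corresponding line, so it sums to $h$. A point residual to two smooth points in a line section is smooth, so all nine are smooth points of $C$. We mark $C$ at $p_1,p_2,p_3$ and at two further points,
$$p_4\sim q_{11}+q_{21}-q_{22},\qquad p_5=q_{21}.$$
This defines a morphism $\varphi:V\to\NN$.

\begin{proposition}
\label{prop:open}
The morphism $\varphi$ is an open embedding.
\end{proposition}

\begin{proof}
The markings are determined by $h$ and the $q_{ij}$ through linear equivalences, and these can be inverted over $\bbZ$:
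\begin{equation}
\label{eqn:inverse}
\begin{gathered}
h\sim p_1+p_2+p_3,\qquad q_{21}\sim p_5,\qquad q_{22}\sim p_1+p_3-p_5,\\
q_{11}\sim p_1+p_3+p_4-2p_5,\qquad q_{12}\sim p_2-p_1-p_4+2p_5.
\end{gathered}
\end{equation}
On any curve of $\NN$, use \eqref{eqn:inverse} to define $h$ and the $q_{ij}$. Consider the open substack where the $q_{ij}$ are distinct and no three of them sum to $h$. There $|h|$ embeds the curve as a plane cubic, and a unique choice of projective coordinates puts the $q_{ij}$ at the four fixed points. This construction works in families and is inverse to $\varphi$.
\end{proof}

From now on we regard $V$ as open in $\NN$. In particular, the marked curves in $V$ have no nontrivial automorphisms, so stacks and coarse spaces agree over $V$. Define linear subspaces of $\bbP^5$ by
$$H=\{\ell(u)=0\},\qquad \Lambda_1=\{\ell(u)=m(u)=0\},\qquad \Lambda_2=\{\ell\in\bbC\ell_2\}.$$
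The hyperplane $H$ expresses that $\ell_1,\ell_2,\ell$ are concurrent, and $\Lambda_1,\Lambda_2$ are two distinct hyperplanes of $H$.

\begin{lemma}
\label{lem:diagonals}
As sets,
$$\Lambda_1\cap V=N_{\{1,2,3\}}\cap V,\qquad \Lambda_2\cap V=N_{\{2,3,4\}}\cap V.$$
Both sets contain a smooth cubic.
\end{lemma}

\begin{proof}
The points $p_1,p_2,p_3$ are where $m$ meets $\ell_1,\ell_2,\ell$. They coincide exactly when $m$ and $\ell$ pass through $u$, which is the first equality. From the table,
$$p_2-p_4\sim r_1-q_{21},\qquad p_4-p_3\sim r_2-q_{22}.$$
So $p_2=p_3=p_4$ exactly when $\ell$ passes through $q_{21}$ and $q_{22}$, that is, when the lines $\ell$ and $\ell_2$ agree. This is the second equality.

Now take a smooth elliptic curve with $p_1=\cdots=p_4=0$ and $p_5=t$ not torsion. By \eqref{eqn:inverse}, $h$ is three times the origin and the $q_{ij}$ are $\pm t,\pm 2t$. These are distinct and no three sum to zero. Hence this marked curve belongs to $V$, and it lies in both sets.
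\end{proof}

\begin{lemma}
\label{lem:relation}
Let ${\bf a}\in\bbZ^5$ with $\sum a_i=0$. If $\sum a_ip_i\sim 0$ on a general member of $H$, then ${\bf a}=0$.
\end{lemma}

\begin{proof}
The relation is a closed condition, so it holds on all of $H\cap V$. By Lemma~\ref{lem:diagonals}, it holds at a general point of $N_{\{1,2,3\}}$, which forces $a_4=a_5=0$. It also holds at a general point of $N_{\{2,3,4\}}$, which forces $a_1=0$. The relation therefore reads $a_2(p_2-p_3)\sim 0$.

Suppose that $a_2\neq 0$. Then $p_2-p_3$ is a torsion section of the relative Jacobian over the connected base $H\cap V$, and it vanishes on $\Lambda_1\cap V$. Torsion is unramified in characteristic zero, so the section vanishes everywhere. But on a general member of $H$, the lines $\ell$ and $\ell_2$ meet only at $u$, and $m$ misses $u$. Thus $p_2\neq p_3$, a contradiction.
\end{proof}

\section{Pulling back the hyperplane}
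\label{sec:hyperplane}

By Lemmas~\ref{lem:diagonals} and~\ref{lem:relation}, a general member of $H$ is a smooth curve with five distinct marked points. Let $D\subset\BM_{1,5}$ be the closure of the locus of these marked curves. It is a prime divisor that meets $\MM_{1,5}$.

\begin{proposition}
\label{prop:test}
The divisor $D$ has a test function.
\end{proposition}

\begin{proof}
Let $V^\circ$ be the complement of the loci $N_S$ in $V$. By (A), it is an open subset of both $\BM_{1,5}$ and $\bbP^5$. By Lemma~\ref{lem:codim}, its complement in $\bbP^5$ has codimension at least two.

Given a divisor $G$ on $\BM_{1,5}$, let $\overline G$ be the divisor on $\bbP^5$ obtained by restricting to $V^\circ$ and taking the closure. Let $c_1(G)$ and $c_2(G)$ be the coefficients of $\Delta_{0;\{1,2,3\}}$ and $\Delta_{0;\{2,3,4\}}$ in $G$. Define
$$\beta(G)=\deg\overline G+\sum_{i=1}^2\big(c_i(G)-\mult_{\Lambda_i}\overline G\big),$$
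where multiplicity is extended additively to all divisors.

Suppose that $G$ is the divisor of a rational function $g$. Every prime divisor of $\bbP^5$ meets $V^\circ$, so $\overline G$ is the divisor of $g$ on $\bbP^5$ and has degree zero. By (B) and Lemma~\ref{lem:diagonals}, $c_i(G)$ is the order of $g$ along the exceptional divisor of the blowup of $\Lambda_i$, which is $\mult_{\Lambda_i}\overline G$. Hence $\beta(G)=0$.

Next let $G\neq D$ be prime. If $G$ misses $V^\circ$, then $\overline G=0$ and $\beta(G)\geq 0$. Otherwise $\overline G$ is an irreducible hypersurface different from $H$. Its equation restricts to a nonzero form on $H$, which vanishes to order at least $\mult_{\Lambda_i}\overline G$ along each of the two hyperplanes $\Lambda_i\subset H$. Therefore
$$\deg\overline G\geq\mult_{\Lambda_1}\overline G+\mult_{\Lambda_2}\overline G,$$
and again $\beta(G)\geq 0$. Finally $\overline D=H$, so $\beta(D)=1-1-1=-1$.
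\end{proof}

\begin{theorem}
\label{thm:extremal}
For every $n\geq 5$, the prime divisor $f^{-1}(D)$ is rigid and spans an extremal ray of $\BEff(\BM_{1,n})$. This ray contains no boundary divisor and no $D_{\bf a}$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:test} and Lemmas~\ref{lem:criterion} and~\ref{lem:pullback}. By rigidity, every nonzero effective divisor on the ray has support $f^{-1}(D)$. This support meets $\MM_{1,n}$, so it is not a boundary divisor. Suppose that it is the support of $D_{\bf a}$. At a general point of $f^{-1}(D)$ the points $p_6,\ldots,p_n$ move freely, so $a_i=0$ for $i>5$. Lemma~\ref{lem:relation} then gives ${\bf a}=0$, which is excluded.
\end{proof}

\section{Translating the fifth marked point}
\label{sec:translate}

The two loci in Lemma~\ref{lem:diagonals} impose no condition on $p_5$, so we are free to move this point. Let $\tau$ be the automorphism of $\NN$ that keeps $C,p_1,\ldots,p_4$ and replaces $p_5$ by $p_5+p_1-p_2$. It preserves $N_{\{1,2,3\}}$ and $N_{\{2,3,4\}}$, and it acts invertibly on relations $\sum a_ip_i\sim 0$. Hence Proposition~\ref{prop:open} and Lemmas~\ref{lem:diagonals} and~\ref{lem:relation} remain true with $\tau^k\circ\varphi$ in place of $\varphi$, for any $k\in\bbZ$. Section~\ref{sec:hyperplane} then applies verbatim and gives a divisor $D^{(k)}\subset\BM_{1,5}$ satisfying Theorem~\ref{thm:extremal}.

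\begin{proposition}
\label{prop:infinite}
The divisors $D^{(k)}$, $k\in\bbZ$, are pairwise distinct.
\end{proposition}

\begin{proof}
Let $Z$ be the closure of $\varphi(H\cap V)$ in $\NN$, and suppose that $\tau^k(Z)=Z$ for some $k\neq 0$. By Lemma~\ref{lem:relation}, $p_1-p_2$ is not torsion at a very general point of $Z$. The $\tau^k$-orbit of such a point is therefore Zariski dense in its fiber under the map $\pi$ that forgets $p_5$. So $Z$ is a union of fibers of $\pi$.

Consider the threefold $\Lambda_3=\{\ell\in\bbC\ell_1\}\subset H$. It meets $V$, because $\Lambda_2$ does and $V$ is symmetric in $\ell_1$ and $\ell_2$. On $\Lambda_3\cap V$ we have $p_1=p_3$ and $r_1=q_{11}$. The second equality says that $h\sim 2q_{11}+q_{21}$, which by \eqref{eqn:inverse} becomes
$$3p_5\sim p_1+p_3+2p_4-p_2.$$
Thus $\pi$ has finite fibers on $\Lambda_3\cap V$, and the fibers of $\pi$ through this threefold sweep out a fourfold in $Z$ on which $p_1=p_3$. As $Z$ is irreducible of dimension four, $p_1=p_3$ on all of $Z$. This contradicts Lemma~\ref{lem:relation}.
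\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The prime divisors $f^{-1}(D^{(k)})$ are distinct by Proposition~\ref{prop:infinite}. Each satisfies Theorem~\ref{thm:extremal}. In particular they are rigid, so their rays are distinct.
\end{proof}

\end{document}
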